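\documentclass[12pt,a4paper,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\swapnumbers
\theoremstyle{definition}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{example}[equation]{Example}
\renewcommand{\phi}{\varphi}
\newcommand{\D}{\mathrm{d}}
\newcommand{\E}{\mathrm{e}}
\newcommand{\Ex}{\mathbb E\,}
\newcommand{\PP}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\G}{\mathbb G}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\trace}{\operatorname{trace}}
\newcommand{\const}{\operatorname{const}}
\newcommand{\eps}{\varepsilon}
\newcommand{\si}{\sigma}
\newcommand{\ga}{\gamma}
\newcommand{\de}{\delta}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\la}{\lambda}
\newcommand{\ka}{\kappa}

\begin{document}

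\title{Moderate deviations for measurable functions\\
of Gaussian fields with short or long memory}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Sums and integrals of a function of a Gaussian field are considered. The
function has an exponential moment and no regularity. If the covariance
operator is bounded, the moderate deviation principle holds on all scales.
For stationary fields with long memory, in the Breuer--Major regime, it holds
below an explicit critical scale. This scale is sharp, and the order of the
logarithm of the tail probability above it is found.
\end{abstract}

\section*{Introduction}

Tsirelson \cite{Ts07} proved a moderate deviation principle for
$F(X_1)+\dots+F(X_n)$, and for the corresponding integrals, where $X$ is a
stationary Gaussian process and $F$ may have a logarithmic singularity. He
needs an averaged Lipschitz condition on $F$, moving average coefficients of
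order $|j|^{-1.5-\eps}$, and deviations of a power order. His later theory of
splittable processes and fields \cite{Ts08,Ts16} applies to random complex
zeros. It leaves a gap next to the large deviations: the parameter $\la$ of the
exponential moment is restricted by $\la\ln n\to0$ on the line, and by
$\la\ln^2n\to0$ for the zeros. Djellout, Guillin and Wu \cite{DGW} reach all
moderate scales when $\nabla F$ is Lipschitz and the spectral density is
continuous. Jirak \cite{Ji} obtains finer, Cram\'er-type, asymptotics on a
smaller range of scales, under a decay of dependence coefficients. For long
memory, quadratic functions are treated in \cite{BD,DGW}, and elements of a
fixed Wiener chaos in \cite{ST}. I know of no result for general $F$ in that
case.

Two things are done here. First, if the covariance operator is bounded, then
the regularity of $F$, the rate of decay of correlations and the logarithmic
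gap can all be removed (Theorem \ref{thA}). Second, if the spectral density is
unbounded, the principle holds for general $F$ up to a critical scale (Theorem
\ref{thB}), and this scale cannot be improved (Theorem \ref{thC}). Unlike
\cite{Ts08,Ts16,DGW,Ji}, this paper deals with Gaussian input only.

The borrowed tools are these. Decoupling of Gaussian processes by the
Brascamp--Lieb inequality goes back to \cite{KLS}; I use the form given in
\cite{CDP}. Lemma \ref{smooth} rests on the covariance representation
\cite{BGH} and is akin to second order Poincar\'e inequalities \cite{Ch}.
Comparison of exponential moments by H\"older's inequality appears in
\cite{DGW,Ts07}. Lemma \ref{sobolev} adapts a proof of the Sobolev embedding
\cite{CX}. Lower bounds by a shift of the field are classical, see \cite{BoD}.
The main step for long memory is a martingale that reveals the spectral density
level by level, from the top down (Sections \ref{sSplit}, \ref{sPeak}).

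\section{Conditions on the function}\label{sF}

Denote by $\ga$ the standard Gaussian measure on $\R^d$. Throughout,
$F:\R^d\to\R$ is a measurable function such that
\begin{equation}\label{F}
\int F\,\D\ga=0\,,\qquad \int\E^{a|F|}\,\D\ga<\infty\quad\text{for some }a>0\,.
\end{equation}
Nothing less gives finite exponential moments near $\la=0$, even for
independent summands. We say that $F$ has \emph{rank at least $m$} if it is
orthogonal in $L_2(\ga)$ to all polynomials of degree less than $m$. The
largest such $m$ is the (Hermite) rank. An even $F$ has rank at least $2$.

\begin{example}
After centering, \eqref{F} holds for indicators of arbitrary Borel sets, for
all measurable functions of at most quadratic growth, and for $\ln|P(x)|$ where
$P\ne0$ is a polynomial. This includes $\ln|x|$ for $d=1$, which is excluded in
\cite{Ts07}.
\end{example}

Our statements survive multiplication of $F$ by a positive constant, so in the
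proofs we assume that
\begin{equation}\label{norm}
\int\E^{|F|}\,\D\ga\le2\,.
\end{equation}

\section{Conditions on the Gaussian field}

\textsc{General fields}

\smallskip

Let $T$ be a measure space of finite total measure $n$; integration over $T$ is
written $\D t$. Let $H$ be a separable real Hilbert space with an orthonormal
basis $(e_j)$, and let $U_t:H\to\R^d$ be linear maps of norm at most $1$,
measurable in $t$. A \emph{Gaussian field} is a jointly measurable version of
$X_t=\sum_j\xi_jU_te_j$, with independent $N(0,1)$ variables $\xi_j$. We call
it \emph{standard} if every $X_t$ is distributed $\ga$, and
\emph{$\ka$-bounded} if
\begin{equation}\label{bdd}
\int_T|U_th|^2\,\D t\le\ka|h|^2\quad\text{for all }h\in H\,.
\end{equation}
Equivalently, its covariance operator on $L_2(T;\R^d)$ has norm at most $\ka$.

\medskip

\textsc{Stationary fields}

\smallskip

Let $\G$ be $\Z^\nu$ with the counting measure, or $\R^\nu$ with the Lebesgue
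measure. By $\D\theta$ we mean the Lebesgue measure divided by $(2\pi)^\nu$, on
$[-\pi,\pi]^\nu$ or $\R^\nu$ respectively. Consider a measurable centered
stationary Gaussian field $(X_t)_{t\in\G}$ with values in $\R^d$ and a
matrix-valued spectral density $f$:
\[
\rho(t)=\Ex X_tX_0^*=\int\E^{\mathrm i\langle t,\theta\rangle}f(\theta)\,\D\theta\,,
\qquad\rho(0)=I\,.
\]
We may take $H=L_2(\G;\R^d)$ and let $U_th$ be the value at $t$ of the function
with Fourier transform $f^{1/2}\hat h$. By Plancherel's theorem, the field is
$\ka$-bounded if $\|f\|\le\ka$. For stationary fields we always put
\[
T=[0,L)^\nu\cap\G\,,\qquad n=L^\nu\,,\qquad S_n=\int_TF(X_t)\,\D t\,,
\]
where $L\ge1$ is an integer if $\G=\Z^\nu$.

Long memory is admitted through the following condition, with a parameter
$\al\in(0,1)$:
\begin{equation}\label{weak}
\int\mathbf 1_{\{\|f(\theta)\|>u\}}\,\D\theta\le C_f\,u^{-1/\al}
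\quad\text{for all }u\ge1\,.
\end{equation}
It holds if $\|f(\theta)\|\le\const\cdot(1+|\theta|^{-\al\nu})$. The
singularities may also lie elsewhere, and $f$ need not be continuous anywhere.

\begin{example}
Fractional Gaussian noise with Hurst index $\mathsf H\in(\frac12,1)$ satisfies
\eqref{weak} with $\al=2\mathsf H-1$. The normalized Gaussian free field on
$\Z^\nu$, $\nu\ge3$, satisfies it with $\al=2/\nu$.
\end{example}

\section{The results}

\textsc{Bounded covariance}

\begin{theorem}\label{thA}
For every $F$ satisfying \eqref{F} and all $\ka,\eps>0$ there is $\la_0>0$ with
the following property. For every standard $\ka$-bounded field on a space $T$
of any finite measure $n$, and every measurable $w:T\to[-1,1]$, the random
variable $S=\int_Tw_tF(X_t)\,\D t$ satisfies
\[
\Big|\ln\Ex\E^{\la S}-\frac{\la^2}2\,\Ex S^2\Big|\le\eps n\la^2
\quad\text{for }|\la|\le\la_0\,.
\]
\end{theorem}

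\begin{corollary}\label{corA}
Let $F$ satisfy \eqref{F}, and let $X$ be stationary with a bounded spectral
density $f$. Suppose that $f$ is continuous at $0$, or that $F$ has rank at
least $2$. Then

\noindent(a) the limit $\si^2=\lim_{n\to\infty}\frac1n\Ex S_n^2$ exists;

\noindent(b) $\dfrac1{n\la^2}\ln\Ex\E^{\la S_n}\to\dfrac{\si^2}2$ as
$n\to\infty$ and $\la\to0$, with no relation between $n$ and $\la$.
\end{corollary}

The processes of \cite{Ts07} have bounded continuous spectral densities, so
Theorems 3.1 and 3.2 there are special cases. If $\si>0$, the G\"artner--Ellis
theorem \cite[Sect.~2.3]{DZ} gives
\begin{equation}\label{MDP}
\frac1{n\la^2}\ln\PP(\pm S_n>n\la)\to-\frac1{2\si^2}
\end{equation}
whenever $\la\to0+$ and $n\la^2\to\infty$. Boundedness of $f$ is necessary for
(b) to hold for all $F$. Indeed, for $F(x)=|x|^2-d$ the exponential moment is
infinite once the norm of the covariance operator on $T$ exceeds $1/(2\la)$.

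Let $\Psi(z)=\sum_k\zeta_kz^k/\sqrt{k!}$, with independent standard complex
Gaussian $\zeta_k$, and let $\D A$ be the area measure on $\C$.

\begin{corollary}\label{corZ}
There is an absolute constant $\si_0>0$ such that for every compactly supported
$C^2$ function $\tau:\C\to\R$,
\[
\frac1{L^2\la^2}\ln\Ex\exp\bigg(\la L^2\Big(\sum_{\Psi(z)=0}\tau(z/L)
-\frac{L^2}\pi\int\tau\,\D A\Big)\bigg)\to\frac{\si_0^2}2\int|\Delta\tau|^2\,\D A
\]
as $L\to\infty$ and $\la\to0$.
\end{corollary}

This is \cite[Th.~2]{Ts08} without its restriction $\la\ln^2L\to0$.

\medskip

\textsc{Long memory}

\smallskip

Given $\al\in(0,1)$ and an integer $m$ with $m(1-\al)>1$, we put
\begin{equation}\label{exps}
q=\frac2{1-\al}\,,\quad r=\min(m,q)\,,\quad
\be=\frac{\al r}{2(r-1)}=\max\Big(\frac{\al m}{2(m-1)},\frac\al{1+\al}\Big).
\end{equation}
Then $2\le r\le q<2r$, $q>2$ and $\al/2<\be<1/2$. For correlations of order
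$|t|^{-(1-\al)\nu}$, the inequality $m(1-\al)>1$ is exactly the condition of
the Breuer--Major central limit theorem \cite{BM}.

\begin{theorem}\label{thB}
Let $X$ be stationary and satisfy \eqref{weak}. Let $F$ satisfy \eqref{F} and
have rank at least $m$, where $m(1-\al)>1$. Then

\noindent(a) the limit $\si^2=\lim_{n\to\infty}\frac1n\Ex S_n^2$ exists;

\noindent(b) if $\si>0$, then \eqref{MDP} holds whenever $n\la^2\to\infty$ and
$\la n^\be\to0+$;

\noindent(c) there is $c>0$ such that for all $n$ and all $\la\in(0,1]$,
\[
\PP(|S_n|>n\la)\le8\exp\big(-c\min(n\la^2,\;n^{1-\al}\la^{2/r})\big)\,.
\]
\end{theorem}

\begin{theorem}\label{thC}
Suppose in addition that the rank of $F$ equals $m$, and that
$f(\theta)\ge c_f|\theta|^{-\al\nu}I$ near $\theta=0$, for some $c_f>0$. Then
there are $C,\la_0>0$ such that for all large $n$,
\[
\PP(|S_n|>n\la)\ge\exp\big(-Cn^{1-\al}\la^{2/r}\big)
\quad\text{for }n^{-\be}\le\la\le\la_0\,.
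\]
\end{theorem}

Note that $n^{1-\al}\la^{2/r}=n\la^2(\la n^\be)^{-2(r-1)/r}$. Thus, under the
conditions of Theorem \ref{thC}, $-\ln\PP(|S_n|>n\la)$ has the exact order
$n^{1-\al}\la^{2/r}$ for $n^{-\be}\le\la\le\la_0$. Relation \eqref{MDP} fails,
for at least one sign, as soon as $\la n^\be$ exceeds a large constant. So
``$\la n^\be\to0$'' cannot be weakened even to ``$\la n^\be$ is bounded''. I do
not determine the constant in the exponent above the critical scale.

For $m=2$ we get $\be=\al$, in agreement with the range found in \cite{BD,DGW}
for quadratic $F$ and $f\in L_{1/\al}$. For $m\ge3$ we get $\be<\al$, and then
the principle outlasts the exponential moments. Indeed, Theorem \ref{thC} with
$\la=\la_0$ shows that $\ln\Ex\cosh(\mu S_n)\ge\const\cdot n\mu\gg n\mu^2$ for
$n^{-\al}\ll\mu\ll1$. In particular, the G\"artner--Ellis theorem cannot be
applied to $S_n$ itself in the whole range of Theorem \ref{thB}(b).

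\section{Decoupling}

We use the following inequality \cite[Th.~1]{CDP}. Let $X_1,\dots,X_N$ be
jointly Gaussian, each distributed $\ga$, and let their joint covariance matrix
be at most $pI$. Then for all measurable $g_i\ge0$,
\begin{equation}\label{CDP}
\Ex\prod_ig_i(X_i)\le\prod_i\Big(\int g_i^p\,\D\ga\Big)^{1/p}.
\end{equation}
Here is its continuous form (compare \cite{Ba}).

\begin{lemma}\label{dec}
Let $X$ be standard and $\ka$-bounded, and let $(t,x)\mapsto G_t(x)$ be
integrable with respect to $\D t\,\ga(\D x)$. Then
\[
\ln\Ex\exp\int_TG_t(X_t)\,\D t\le\frac1\ka\int_T\Big(\ln\int\E^{\ka G_t}\,\D\ga\Big)\D t\,.
\]
\end{lemma}

\begin{proof}
We may assume that the right-hand side is finite. Let $t_1,t_2,\dots$ be
independent points with distribution $\D t/n$, independent of $X$. By the
strong law of large numbers in the space of Hilbert--Schmidt operators,
$A_N=\frac nN\sum_{i\le N}U_{t_i}^*U_{t_i}$ converges a.s.\ to
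$\int_TU_t^*U_t\,\D t$. Hence $\ka_N=\max(\ka,\|A_N\|)\to\ka$ by \eqref{bdd}.
Given the points, the covariance matrix of $(X_{t_i})_{i\le N}$ has norm at
most $p=N\ka_N/n$. Inequality \eqref{CDP} for $g_i=\exp(\ka G_{t_i}/p)$ reads
\[
\ln\Ex_{\!X}\exp\Big(\frac\ka{\ka_N}\cdot\frac nN\sum_{i\le N}G_{t_i}(X_{t_i})\Big)
\le\frac1{\ka_N}\cdot\frac nN\sum_{i\le N}\ln\int\E^{\ka G_{t_i}}\,\D\ga\,.
\]
Apply the strong law on both sides, and Fatou's lemma on the left.
\end{proof}

Suppose that $\sup_t\int\E^{a|G_t|}\,\D\ga<\infty$ for some $a>0$. Applying the
lemma to $\la(G_t-\int G_t\,\D\ga)$ and letting $\la\to0$ we get
\begin{equation}\label{var}
\Var\int_TG_t(X_t)\,\D t\le\ka\int_T\Var G_t(X_t)\,\D t\,.
\end{equation}

\section{Exponential moments for bounded covariance}

Recall Gaussian concentration \cite{Bo}. Let $N$ be a functional of a Gaussian
noise, and suppose that every Cameron--Martin shift $h$ changes $N$ by at most
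$K|h|$. Then for all $\mu\in\R$ and $p\ge1$,
\begin{equation}\label{conc}
\ln\Ex\E^{\mu(N-\Ex N)}\le\tfrac12K^2\mu^2\,,\qquad
\|N\|_p\le|\Ex N|+\const\cdot K\sqrt p\,.
\end{equation}

\begin{lemma}\label{smooth}
Let $X$ be $\ka$-bounded, not necessarily standard. Let the functions $G_t$ be
of class $C^2$, with $|G_t|,|\nabla G_t|,\|\nabla^2G_t\|\le B$. Put
$\Phi=\int_TG_t(X_t)\,\D t$. Then $\Var\Phi\le\ka B^2n$, and for all
$\la\in\R$,
\[
\Big|\ln\Ex\E^{\la(\Phi-\Ex\Phi)}-\frac{\la^2}2\Var\Phi\Big|\le\ka^2B^3n|\la|^3\,.
\]
\end{lemma}

\begin{proof}
By bounded convergence we may assume that $H$ is finite-dimensional. Then
$\Phi$ is a function of the standard Gaussian vector $\xi$, and \eqref{bdd}
gives
\[
|\nabla\Phi|\le a_1=B\sqrt{\ka n}\,,\qquad\|\nabla^2\Phi\|\le a_2=\ka B\,.
\]
Subtracting a constant, assume $\Ex\Phi=0$. With an independent copy $\xi'$ of
$\xi$, put
\[
\Theta(x)=\int_0^1\Ex\nabla\Phi\big(sx+\sqrt{1-s^2}\,\xi'\big)\,\D s\,,\qquad
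\Gamma=\langle\nabla\Phi,\Theta\rangle\,.
\]
The covariance representation \cite{BGH} states that
$\Ex\Phi g=\Ex\langle\nabla g,\Theta\rangle$ for smooth Lipschitz $g$. Thus
$\Var\Phi=\Ex\Gamma$. Also $|\Gamma|\le a_1^2$, and $\Gamma$ is Lipschitz with
constant $K=\frac32a_1a_2$.

Let $\Lambda(\la)=\ln\Ex\E^{\la\Phi}\ge0$, and let $\Ex_{\!\la}$ be the
expectation with density $\E^{\la\Phi-\Lambda(\la)}$. Taking $g=\E^{\la\Phi}$
we get $\Lambda'(\la)=\la\,\Ex_{\!\la}\Gamma$. The relative entropy of the
tilted measure is therefore $\la\Lambda'(\la)-\Lambda(\la)\le a_1^2\la^2$. By
the entropy inequality and \eqref{conc},
\[
\mu(\Ex_{\!\la}\Gamma-\Ex\Gamma)\le a_1^2\la^2+\tfrac12K^2\mu^2
\quad\text{for all }\mu\in\R\,.
\]
Hence $|\Ex_{\!\la}\Gamma-\Ex\Gamma|\le\sqrt2Ka_1|\la|$, and
$|\Lambda'(\la)-\la\Var\Phi|\le3a_1^2a_2\la^2$. Integrate in $\la$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thA}]
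For a function $G$ write $S(G)=\int_Tw_tG(X_t)\,\D t$ and
$\Lambda_G(\la)=\ln\Ex\E^{\la S(G)}$. Given $\eta\in(0,\frac12)$, choose $G$,
a compactly supported smooth function plus a constant, such that $R=F-G$ is
centered and $\|R\|_{L_2(\ga)}<\eta$. Since $G$ is bounded, $R$ satisfies
\eqref{F}. So there is $\mu_0>0$ with $\ln\int\E^{\mu R}\,\D\ga\le\eta^2\mu^2$
for $|\mu|\le\mu_0$. By Lemma \ref{dec},
\[
\Lambda_R(\la)\le\ka\eta^2n\la^2\quad\text{for }|\la|\le\mu_0/\ka\,.
\]
H\"older's inequality gives
\begin{align*}
\Lambda_F(\la)&\le(1-\eta)\,\Lambda_G\big(\la/(1-\eta)\big)+\eta\,\Lambda_R(\la/\eta)\,,\\
(1-\eta)\Lambda_F(\la)&\ge\Lambda_G\big((1-\eta)\la\big)-\eta\,\Lambda_R\big(-(1-\eta)\la/\eta\big)\,.
\end{align*}
For $|\la|\le\eta\mu_0/\ka$ the terms with $\Lambda_R$ are at most
$\ka\eta n\la^2$. By \eqref{var}, $\Ex S(F)^2\le Cn$ and
$|\Ex S(G)^2-\Ex S(F)^2|\le C\eta n$, where $C$ depends only on $F$ and $\ka$.
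Applying Lemma \ref{smooth} to $\Lambda_G$ we obtain
\[
\Big|\Lambda_F(\la)-\frac{\la^2}2\Ex S(F)^2\Big|\le C'\eta n\la^2+C''n|\la|^3\,,
\]
with $C'$ depending only on $F,\ka$, and $C''$ only on $G,\ka$. Choose first
$\eta$, then $\la_0$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{corZ}]
Identify $\C$ with $\R^2$ and put $X_z=\sqrt2\,\E^{-|z|^2/2}\Psi(z)$. This
field is standard. It is $\pi$-bounded on every disk, because
\[
\int_\C\Big|\sum_kh_k\frac{z^k}{\sqrt{k!}}\Big|^2\E^{-|z|^2}\,\D A=\pi\sum_k|h_k|^2\,.
\]
Let $F(x)=\ln|x|-\int\ln|y|\,\ga(\D y)$. The counting measure of the zeros is
$\frac1{2\pi}\Delta\ln|\Psi|$, so the random variable multiplying $\la$ in the
exponent equals $\frac1{2\pi}\int(\Delta\tau)(z/L)F(X_z)\,\D A$. Its variance
is $L^2(\si_0^2\int|\Delta\tau|^2\,\D A+o(1))$ by \cite{SoTs}. Apply Theorem
\ref{thA} on a disk of area $\const\cdot L^2$.
\end{proof}

\section{The limiting variance}

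Let $F$ have rank at least $m\ge2$. On Hermite polynomials of degree $k$ the
covariance is given by the tensor power $\rho(t)^{\otimes k}$, and
$\|\rho(t)\|\le1$. Therefore
\[
|\Ex F(X_t)F(X_0)|\le\|\rho(t)\|^m\int F^2\,\D\ga\,.
\]
Under the conditions of Theorem \ref{thB} we have $m/(m-1)<1/\al$. Since $f$ is
integrable, \eqref{weak} yields $f\in L_{m/(m-1)}$. By the Hausdorff--Young
inequality, $\rho\in L_m(\G)$. So the covariance function of $F(X_t)$ is
integrable, and $\frac1n\Ex S_n^2$ tends to its integral. This proves Theorem
\ref{thB}(a).

If $f$ is bounded, the same argument works with $m=2$. A general $F$ is the sum
of a linear function and a function of rank at least $2$, and their
contributions to $S_n$ are uncorrelated. For the linear function the limit
exists by Fej\'er's theorem, when $f$ is continuous at $0$. This proves
Corollary \ref{corA}(a). Item (b) then follows from Theorem \ref{thA}.

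\section{Splitting the spectrum}\label{sSplit}

From now on the conditions of Theorem \ref{thB} and \eqref{norm} are in force.
Unless stated otherwise, constants $C$ depend only on $F$, $f$, $m$, $\al$. The
letter $p$ is the order of a moment, and
\[
\de=\frac p{n^{1-\al}}\,,\qquad\text{so that}\quad n\de^{s/2}=n^{1-s/q}p^{s/2}
\quad\text{for every }s\,.
\]

For $u>0$ let $\Pi_u$ be the Fourier multiplier
$\mathbf1_{(u,\infty)}(f(\theta))$, that is, the spectral projection of the
matrix $f(\theta)$ onto its eigenvalues above $u$. Since
$f(-\theta)=\overline{f(\theta)}$, it is an orthogonal projection in the real
space $H=L_2(\G;\R^d)$. The evaluation $U_{t,u}h=(\Pi_uh)(t)$ is a bounded map
$H\to\R^d$, and
\[
U_{t,u}U_{t,u}^*=P_u=\int\mathbf1_{(u,\infty)}(f(\theta))\,\D\theta\,,\qquad
\|P_u\|\le C_fu^{-1/\al}\quad\text{for }u\ge1\,.
\]
Let $(W_u)_{u>0}$ be a cylindrical Brownian motion in $H$, and put
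\[
Z_t^u=\int_u^\infty U_{t,y}\,\D W_y\,.
\]
Then $Z^u$ is a stationary Gaussian field with spectral density $(f-u)_+$. In
particular $Z^0$ is distributed like $X$, and we take $X=Z^0$. The field
$X-Z^u$ is independent of $Z^u$ and has spectral density $\min(f,u)$. The
covariance matrix $V_u=\int_u^\infty P_y\,\D y$ of $Z_t^u$ satisfies, for
$u\ge1$,
\[
\|V_u\|\le v_u\,,\qquad\text{where}\quad
v_u=\int_u^\infty C_fy^{-1/\al}\,\D y=\const\cdot u^{-2/(q-2)}\,.
\]
Fix $u_0\ge1$ with $v_{u_0}\le\frac12$. The inequality $q<2r$ means that
\begin{equation}\label{conv}
\int_{u_0}^\infty v_u^{r-1}\,\D u<\infty\,.
\end{equation}

A Cameron--Martin shift of $W$ is a family $(h_y)_{y>0}$ in $H$, with squared
norm $\int\|h_y\|^2\,\D y$. It adds $h^u=\int_u^\infty\Pi_yh_y\,\D y$ to $Z^u$.

\begin{lemma}\label{sobolev}
For a shift of norm at most $1$ we have $|h_t^u|\le\sqrt{v_u}$ for $u\ge1$, and
the function $h_t^*=\sup_{u\ge1}|h_t^u|$ satisfies $\|h^*\|_{L_q(\G)}\le C$.
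\end{lemma}

\begin{proof}
The first claim follows from $|(\Pi_yh_y)(t)|\le\|P_y\|^{1/2}\|h_y\|$ and the
Cauchy--Schwarz inequality. For $z>0$ define $u(z)=\const\cdot z^{-(q-2)}$ by
$\sqrt{v_{u(z)}}=z/2$. By the first claim,
\[
h_t^*\le\frac z2+\int_0^{u(z)}|(\Pi_yh_y)(t)|\,\D y\,.
\]
The last term has norm at most $\int_0^{u(z)}\|h_y\|\,\D y$ in $L_2(\G)$. We
bound the measure of $\{h^*>z\}$ by Chebyshev's inequality and substitute
$u=u(z)$:
\[
\int_\G(h_t^*)^q\,\D t\le4q\int_0^\infty z^{q-3}\Big(\int_0^{u(z)}\|h_y\|\,\D y\Big)^2\D z
=C\int_0^\infty\Big(\frac1u\int_0^u\|h_y\|\,\D y\Big)^2\D u\,.
\]
By Hardy's inequality the last integral is at most $4$.
\end{proof}

\begin{lemma}\label{mom}
Let $p\ge1$ and $u,\ka\ge u_0$.

\noindent(a) If $g:\R^d\to[0,\infty)$ is $K$-Lipschitz and $1\le s\le q$, then
\[
\Big\|\int_Tg(Z_t^u)^s\,\D t\Big\|_p\le Cn\big(\Ex g(Z_0^u)^s+K^s\de^{s/2}\big)\,.
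\]

\noindent(b) $\displaystyle
\Big\|\int_\ka^\infty\!\!\int_T|Z_t^y|^{2r-2}\,\D t\,\D y\Big\|_p
\le Cn\int_\ka^\infty v_y^{r-1}\,\D y+\frac Cp\big(n\de^{r/2}\big)^2.$
\end{lemma}

\begin{proof}
If $N\ge0$ is $K_1$-Lipschitz in the sense of \eqref{conc}, and $1\le s\le2q$,
then
\[
\|N^s\|_p=\|N\|_{sp}^s\le C\big(\Ex N^s+K_1^sp^{s/2}\big)\,.
\]
For (a) take $N=\|g(Z^u)\|_{L_s(T)}$. By Lemma \ref{sobolev} and H\"older's
inequality, $K_1^s\le CK^sn^{1-s/q}$.

For (b) take $s=2r-2$, and let $N$ be the norm of $(y,t)\mapsto Z_t^y$ in
$L_s((\ka,\infty)\times T)$. Since $s>q-2$, a shift of norm at most $1$
satisfies
\[
\int_\ka^\infty|h_t^y|^s\,\D y\le\int_0^\infty\min\big(h_t^*,\sqrt{v_y}\big)^s\,\D y
=C(h_t^*)^{2r-q}\,.
\]
Here $0<2r-q\le q$. Lemma \ref{sobolev} and H\"older's inequality give
$K_1^s\le Cn^{2-2r/q}$. Finally, $n^{2-2r/q}p^{r-1}=(n\de^{r/2})^2/p$.
\end{proof}

\section{The peaks of the spectrum}\label{sPeak}

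In this section we show that $\Ex(S_n\mid Z^\ka)$ is small when $\ka$ is large.

Let $Y$ be a centered Gaussian vector in $\R^d$ with covariance matrix
$\Sigma$, where $\frac12I\le\Sigma\le I$. The density of $z+Y$ with respect to
$\ga$ is at most $2^{d/2}\exp(\langle x,z\rangle-|z|^2/2)$. By the
Cauchy--Schwarz inequality, for every measurable $R$,
\begin{equation}\label{CS}
\Ex|R(z+Y)|\le2^{d/2}\E^{|z|^2/2}\|R\|_{L_2(\ga)}\,.
\end{equation}
Suppose that $\int\E^{|R|}\,\D\ga\le4$, and write $b=1+|z|^2$. Applying
\eqref{CS} to $\E^{|R|/2}$, and then Jensen's inequality, we get
\begin{equation}\label{growth}
\ln\Ex\E^{\mu|R(z+Y)|}\le C\mu b\quad\text{for }0\le\mu\le\tfrac12\,;\qquad
\|R(z+Y)\|_4\le Cb\,.
\end{equation}
The second bound follows from the first with $\mu=1/(2b)$.

For a symmetric matrix $V$ with $\|V\|<1$ let $\phi(V,z)=\Ex F(z+Y)$, where $Y$
has covariance $I-V$. This is a smooth function of $(V,z)$. It satisfies the
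heat equation: its derivative in $V$ in a direction $A$ is
$-\frac12\trace(A\nabla^2\phi)$. Here and below $\nabla$ refers to $z$. Put
$\phi_u=\phi(V_u,\cdot)$, so that
$\Ex(S_n\mid Z^\ka)=\int_T\phi_\ka(Z_t^\ka)\,\D t$.

\begin{lemma}\label{phi}
For $u\ge u_0$ we have $|\phi_u(z)|+|\nabla\phi_u(z)|\le C(1+|z|^2)$ for all
$z$, and $|\nabla\phi_u(z)|^2\le C(|z|^{2r-2}+v_u^{r-1})$ for $|z|\le1$.
\end{lemma}

\begin{proof}
The first bound follows from \eqref{growth} and the formula
$\nabla\phi_u(z)=\Ex F(z+Y)(I-V_u)^{-1}Y$.

The derivatives of $\phi(0,\cdot)$ at $0$ are integrals of $F$ against Hermite
polynomials, so those of order less than $m$ vanish. By the heat equation, the
Taylor expansion of $\nabla\phi$ at $(0,0)$ contains a monomial of degree $i$
in $z$ and degree $j$ in $V$ only if $i+2j\ge m-1$. Taylor's formula with a
remainder of order $m-1$ gives
$|\nabla\phi(V,z)|\le C(|z|^2+\|V\|)^{(m-1)/2}$ for $|z|\le1$,
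$\|V\|\le\frac12$. It remains to recall that $r\le m$.
\end{proof}

\begin{lemma}\label{peak}
For every $\eps>0$ there are $\ka\ge u_0$ and $n_0$ such that
\[
\|\Ex(S_n\mid Z^\ka)\|_p\le\eps\sqrt{pn}+Cn\de^{r/2}
\quad\text{for }n\ge n_0\,,\ \ 2\le p\le n^{1-\al}\,.
\]
\end{lemma}

\begin{proof}
The gradient of $\phi_u$ may grow quadratically, which is too fast, so we
introduce a cutoff. Let $n\ge3$, $\ell=\ln n$ and $M_u=1+\ell\sqrt{v_u}$. Fix a
smooth $\chi:\R^d\to[0,1]$ equal to $1$ for $|z|\le1$ and to $0$ for $|z|\ge2$.
Put
\[
\chi_u(z)=\chi(z/M_u)\,,\qquad\psi_u=\chi_u\phi_u\,,\qquad
\mathcal L=-\partial_u+\tfrac12\trace(P_u\nabla^2)\,.
\]
As $u$ runs from $\infty$ down to $\ka$, the process $Z_t^u$ is a continuous
martingale with covariance rate $P_u$. Also $\psi_u(Z_t^u)\to\phi(0,0)=0$ as
$u\to\infty$. We apply It\^o's formula in this direction of time, integrate
over $T$, and use the stochastic Fubini theorem ($\nabla\psi$ is bounded). The
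result is $\Ex(S_n\mid Z^\ka)=J+J'$, where
\begin{align*}
J&=\int_\ka^\infty\big\langle\Pi_u\big(\mathbf1_T\nabla\psi_u(Z^u)\big),\D W_u\big\rangle\,,\\
J'&=\int_T(\phi_\ka-\psi_\ka)(Z_t^\ka)\,\D t
+\int_\ka^\infty\!\!\int_T(\mathcal L\psi_u)(Z_t^u)\,\D t\,\D u\,.
\end{align*}

First we bound $J'$. The heat equation gives $\mathcal L\phi_u=0$, whence
\[
\mathcal L\psi_u=\phi_u\mathcal L\chi_u+\langle P_u\nabla\chi_u,\nabla\phi_u\rangle\,.
\]
This function vanishes unless $M_u\le|z|\le2M_u$, and by Lemma \ref{phi} it is
bounded by $CM_u(\|P_u\|+|M_u'|)$. In terms of $g_u(z)=(|z|-M_u/2)_+$ we thus
have
\[
|\mathcal L\psi_u|\le CM_u^{1-q}\big(\|P_u\|+|M_u'|\big)g_u^q\,,\qquad
|\phi_\ka-\psi_\ka|\le Cg_\ka^q\,.
\]
Since $M_u\ge1$ is monotone and $q>2$,
\[
\int_\ka^\infty M_u^{1-q}\big(\|P_u\|+|M_u'|\big)\,\D u
\le v_\ka+\int_1^\infty M^{1-q}\,\D M\le C\,.
\]
Further, $\Ex g_u(Z_0^u)^q\le\int(|x|-\ell/2)_+^q\,\ga(\D x)\le C/n$. By Lemma
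\ref{mom}(a) with $s=q$, Minkowski's inequality, and $\de\le1$,
\[
\|J'\|_p\le C(1+p^{q/2})\le Cn\de^{q/2}\le Cn\de^{r/2}\,.
\]

Now we bound $J$. Since $\Pi_u$ is a contraction, the quadratic variation
satisfies
\[
\langle J\rangle\le\int_\ka^\infty\!\!\int_T|\nabla\psi_u(Z_t^u)|^2\,\D t\,\D u\,.
\]
We have $\nabla\psi_u=\nabla\phi_u$ for $|z|\le1$,
$|\nabla\psi_u|\le C|z|^2$ for $1\le|z|\le2M_u$, and $\nabla\psi_u=0$ beyond.
Always $M_u\le2\ell$; and $M_u\le2$ for $u\ge u_1=C\ell^{q-2}$. Hence, with the
$8\ell$-Lipschitz function $g(z)=\min(|z|,4\ell)^2$,
\[
|\nabla\psi_u(z)|^2\le C\big(|z|^{2r-2}+v_u^{r-1}\big)+C\,\mathbf1_{\{u<u_1\}}\,g(z)^q\,.
\]
Note that $\Ex g(Z_0^u)^q\le Cv_u^q\le Cv_u^{r-1}$. Both items of Lemma
\ref{mom} give
\[
\|\langle J\rangle\|_p\le Cn\int_\ka^\infty v_u^{r-1}\,\D u
+\frac Cp\big(n\de^{r/2}\big)^2+C\ell^{2q-2}p^{q/2}\,.
\]
If $p\le n^{1/q}$, the last term is at most $C\ell^{2q-2}\sqrt n=o(n)$. If
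$p>n^{1/q}$ and $n$ is large, then $\ell^{2q-2}\le p^{q/2-1}$, and the last
term is at most $Cp^{q-1}\le C(n\de^{r/2})^2/p$.

For continuous martingales and $p\ge2$ one has
$\|J\|_p\le2\sqrt p\,\|\langle J\rangle^{1/2}\|_p$, see \cite{CK}. Therefore
\[
\|J\|_p\le C\sqrt{pn}\,\Big(\int_\ka^\infty v_u^{r-1}\,\D u+o(1)\Big)^{1/2}+Cn\de^{r/2}
\]
as $n\to\infty$, uniformly in $p$. By \eqref{conv} it suffices to take $\ka$
large.
\end{proof}

\section{The bounded part of the spectrum}

Fix $\ka\ge u_0$, and put $Z=Z^\ka$, $Y=X-Z$. The field $Y$ is $\ka$-bounded
and independent of $Z$. The covariance matrix $\Sigma=I-V_\ka$ of $Y_t$
satisfies $\frac12I\le\Sigma\le I$. Thus $\Sigma^{-1/2}Y$ is standard and
$2\ka$-bounded. For a function $R$ we write
\[
D(R)=\int_T\big(R(X_t)-\Ex(R(X_t)\mid Z)\big)\,\D t\,.
\]

\begin{lemma}\label{rough}
For every $\eps>0$ there are a compactly supported smooth function $G$ and a
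number $\de_0\in(0,1]$ such that for all $n$,
\[
\|D(F-G)\|_p\le\eps\sqrt{pn}+n\de^{r/2}\quad\text{for }2\le p\le\de_0n^{1-\al}\,.
\]
\end{lemma}

\begin{proof}
Given $\eta>0$, we can choose $G$ so that $R=F-G$ satisfies
$\int\E^{|R|}\,\D\ga\le4$ and $\|R\|_{L_8(\ga)}\le\eta$. To this end, truncate
$F$ at a high level, approximate the truncated function in measure by uniformly
bounded smooth compactly supported functions, and use \eqref{norm} and
dominated convergence.

Put $\zeta=R(z+Y_0)$, $\bar\zeta=\zeta-\Ex\zeta$, $b=1+|z|^2$, and
$\Lambda(\mu,z)=\max_\pm\ln\Ex\E^{\pm\mu\bar\zeta}$ for $0<\mu\le\frac12$. By
\eqref{growth}, $\Lambda(\mu,z)\le C\mu b$. If $\mu b\le\frac18$, then
\eqref{growth} and \eqref{CS} give
\[
\Lambda(\mu,z)\le\mu^2\,\Ex\bar\zeta^2\E^{\mu|\bar\zeta|}\le C\mu^2\|\zeta\|_4^2
\le C\mu^2\min\big(b^2,\E^{|z|^2}\eta^2\big)\,.
\]
In particular, $\Lambda(\mu,z)\le C\min(\mu^2b^2,\mu b)$ in all cases.

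Let $A\ge2$, $s=\min(q,4)$, and
\[
g(z)=\min\big(y^4,y^2/\mu\big)^{1/s}\,,\quad\text{where }y=(|z|-A/2)_+\,.
\]
For $|z|>A$ we have $b\le8y^2$. So, if $\mu(1+A^2)\le\frac18$, then
\[
\Lambda(\mu,z)\le C\mu^2\big(\E^{A^2}\eta^2+g(z)^s\big)\quad\text{for all }z\,.
\]
Since $2\le s\le4$, the slope of $g$ is greatest at $y=\mu^{-1/2}$, and $g$ is
Lipschitz with constant $2\mu^{1/2-2/s}$. Lemma \ref{mom}(a) yields
\[
\Big\|\int_T\Lambda(\mu,Z_t)\,\D t\Big\|_p\le Cn\big(\eta_1\mu^2+\mu^{s/2}\de^{s/2}\big)\,,
\]
where $\eta_1=\E^{A^2}\eta^2+\Ex(|Z_0|-A/2)_+^4$. We can make $\eta_1$ as small
as we wish, choosing first $A$ and then $\eta$.

By Lemma \ref{dec}, applied given $Z$,
\[
\ln\Ex\big(\E^{\pm\mu D(R)}\mid Z\big)\le Q=\frac1{2\ka}\int_T\Lambda(2\ka\mu,Z_t)\,\D t\,.
\]
Hence $\PP(\mu|D(R)|>Q+x)\le2\E^{-x}$ for $x>0$, which implies
$\mu\|D(R)\|_p\le2p+\|Q\|_p$. Thus, for $2\ka\mu(1+A^2)\le\frac18$,
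\[
\|D(R)\|_p\le\frac{2p}\mu+C_\ka\eta_1n\mu+C_\ka n\mu^{s/2-1}\de^{s/2}\,,
\]
where $C_\ka$ does not depend on $A$ and $\eta$.

Take $\mu=6\eps^{-1}\sqrt{p/n}$, so that $\mu\le6\eps^{-1}\sqrt{\de_0}$. The
first term equals $\frac\eps3\sqrt{pn}$. We fix $A$ and $\eta$ so that the
second term is at most $\frac\eps3\sqrt{pn}$. Then we choose $\de_0$ small, so
that $\mu$ is admissible and the third term is controlled as follows. If $s=4$,
it equals $6C_\ka\eps^{-1}\de^2\sqrt{pn}\le\frac\eps3\sqrt{pn}$. If $s=q$, it
equals $C_\ka\mu^{q/2-1}n\de^{q/2}\le n\de^{r/2}$.
\end{proof}

\begin{lemma}\label{main}
Let $G$ be smooth and compactly supported. There is $C_G$, depending also on
$\ka$, such that for all $n$ and $\la$ we have $\Ex D(G)^2\le C_Gn$ and
\[
\Big|\ln\Ex\E^{\la D(G)}-\frac{\la^2}2\Ex D(G)^2\Big|\le C_Gn\big(|\la|^3+n^\al\la^4\big)\,.
\]
\end{lemma}

\begin{proof}
For $z\in L_2(T;\R^d)$ put $\mathcal V(z)=\Var\int_TG(z_t+Y_t)\,\D t$. Then
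$\Ex D(G)^2=\Ex\mathcal V(Z)$. Lemma \ref{smooth}, applied given $Z$, shows
that $\mathcal V\le C_Gn$ and
\[
\Big|\ln\Ex\big(\E^{\la D(G)}\mid Z\big)-\frac{\la^2}2\mathcal V(Z)\Big|\le C_Gn|\la|^3\,.
\]
Applying \eqref{var} to the functions $G(z_t+\cdot)-G(z_t'+\cdot)$ we get
\[
\big|\sqrt{\mathcal V(z)}-\sqrt{\mathcal V(z')}\big|\le C_G\|z-z'\|_{L_2(T)}\,.
\]
By Lemma \ref{sobolev}, a shift of norm $1$ moves $Z$ by at most
$Cn^{1/2-1/q}=Cn^{\al/2}$ in $L_2(T)$. So $\mathcal V(Z)$ is a Lipschitz
functional of the noise, with constant $C_Gn^{(1+\al)/2}$. By Jensen's
inequality and \eqref{conc},
\[
0\le\ln\Ex\exp\Big(\frac{\la^2}2\big(\mathcal V(Z)-\Ex\mathcal V(Z)\big)\Big)\le C_Gn^{1+\al}\la^4\,.
\]
The lemma follows.
\end{proof}

\section{Tail probabilities}

We prove Items (b) and (c) of Theorem \ref{thB}. Given $\eps>0$, take $\ka,n_0$
from Lemma \ref{peak}, and then $G,\de_0$ from Lemma \ref{rough}. Write
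\[
S_n=S'+S''\,,\qquad S'=D(G)\,,\qquad S''=D(F-G)+\Ex(S_n\mid Z^\ka)\,.
\]
Lemma \ref{main} applies to $S'$, while
\begin{equation}\label{rest}
\|S''\|_p\le2\eps\sqrt{pn}+Cn\de^{r/2}\quad\text{for }n\ge n_0\,,\ \ 2\le p\le\de_0n^{1-\al}\,.
\end{equation}
We shall use Markov's inequality in the form $\PP(|S''|>3\|S''\|_p)\le\E^{-p}$.

\begin{proof}[Proof of Item (b)]
Consider a sequence of pairs $(n,\la)$ with $n\la^2\to\infty$ and
$\la n^\be\to0+$. Since $\be>\al/2$, we have $n^\al\la^2\to0$. Let
$K=20/\si^2$ and $\eta\in(0,1)$. Choose $\eps$ so that $7\eps\sqrt K\le\eta$
and $3\eps\le\eta\si/2$.

Take $p=Kn\la^2$. Then $\de=Kn^\al\la^2\to0$, and
\[
\de^{r/2}/\la=K^{r/2}(\la n^\be)^{r-1}\to0\,.
\]
By \eqref{rest}, $\|S''\|_p\le(2\eps\sqrt K+o(1))n\la$. Therefore, eventually,
\begin{equation}\label{negl}
\PP(|S''|>\eta n\la)\le\exp(-Kn\la^2)\,.
\end{equation}

Next, \eqref{rest} with $p=2$ gives $\|S''\|_2\le3\eps\sqrt n$ eventually,
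because $1-r/q<\frac12$. So every subsequence has a further subsequence along
which $\|S'\|_2/\sqrt n\to\si'$, where $|\si'-\si|\le\eta\si/2$. Along it, by
Lemma \ref{main},
\[
\frac1{n\la^2}\ln\Ex\E^{y\la S'}\to\frac{\si'^2y^2}2\quad\text{for all }y\in\R\,,
\]
and the G\"artner--Ellis theorem gives
\[
\frac1{n\la^2}\ln\PP\big(S'>(1\pm\eta)n\la\big)\to-\frac{(1\pm\eta)^2}{2\si'^2}\,.
\]
Both limits exceed $-K$. By \eqref{negl}, all limit points of
$(n\la^2)^{-1}\ln\PP(S_n>n\la)$ along this subsequence lie between them. Since
$\eta$ is arbitrary, \eqref{MDP} follows for $S_n$. For $-S_n$, replace $F$ by
$-F$.
\end{proof}

\begin{proof}[Proof of Item (c)]
Take $\eps=1$ and $p=c\min(n\la^2,n^{1-\al}\la^{2/r})$, where
$c\le\min(\de_0,1/n_0)$ is small. If $p<2$, the claim is trivial because
$\E^2<8$. Otherwise $n\ge n_0$ and $\de\le c\la^{2/r}\le\de_0$. By
\eqref{rest}, for small $c$,
\[
\|S''\|_p\le\big(2\sqrt c+Cc^{r/2}\big)n\la\le n\la/6\,,
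\]
whence $\PP(|S''|>n\la/2)\le\E^{-p}$.

Let $\mu=\sqrt{p/n}$. Then $\mu\le1$, $n^\al\mu^2=\de\le1$ and
$\mu n\la\ge p/\sqrt c$. Lemma \ref{main} gives
$\ln\Ex\E^{\pm\mu S'}\le3C_Gp$. Thus, for small $c$,
\[
\PP(|S'|>n\la/2)\le2\exp\Big(3C_Gp-\frac p{2\sqrt c}\Big)\le2\E^{-p}\,.
\]
Add the two bounds.
\end{proof}

\section{A shift argument}

We prove Theorem \ref{thC}. Let the lower bound on $f$ hold for
$|\theta|\le\theta_0$, where $\theta_0<\pi$. Choose a Schwartz function
$k:\R^\nu\to[0,1]$ such that $k\ge\frac12$ on $[0,1]^\nu$ and $\hat k$ is
supported in $\{|\theta|\le\theta_0\}$.

Since the rank of $F$ is exactly $m$, the Taylor expansion of $\phi(0,\cdot)$
at $0$ starts with a nonzero homogeneous polynomial of degree $m$. So there are
a unit vector $e\in\R^d$ and $a_0>0$ such that, for $0<s\le a_0$, the number
$\phi(0,se)$ has a constant sign and modulus at least $\const\cdot s^m$.

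For $0<a\le a_0$ and $1\le l\le L$ consider the function $h_t=a\,k(t/l)\,e$ on
$\G$. Then, for some $c_1>0$,
\[
\Big|\Ex\int_TF(X_t+h_t)\,\D t\Big|=\Big|\int_T\phi(0,h_t)\,\D t\Big|\ge c_1a^ml^\nu\,.
\]
The Fourier transform of $h$ is supported in $\{|\theta|\le\theta_0/l\}$; for
$\G=\Z^\nu$ this follows from Poisson summation. Therefore the squared
Cameron--Martin norm of $h$ is
\[
\mathcal E=\int\langle f^{-1}\hat h,\hat h\rangle\,\D\theta
\le Cl^{-\al\nu}\int_\G|h_t|^2\,\D t\le Ca^2l^{\nu(1-\al)}\,.
\]

We choose $a$ and $l$ so that $c_1a^ml^\nu=2n\la$. If $m\le q$, take $l=L$:
the whole cube is shifted slightly, and
$\mathcal E\le Cn^{1-\al}\la^{2/m}$. If $m>q$, take $a=a_0$: a smaller cube is
shifted by a fixed amount, and
$\mathcal E\le C(n\la)^{1-\al}=Cn^{1-\al}\la^{2/q}$. Both choices are
admissible for $n^{-\be}\le\la\le\la_0$, if $\la_0$ is small and $n$ is large.
In both cases $\mathcal E\le Cn^{1-\al}\la^{2/r}$.

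Let $\mathcal D$ be the Cameron--Martin density of the distribution of $X+h$
with respect to that of $X$. Then $\Ex\mathcal D=1$ and
$\|\mathcal D\|_4=\E^{3\mathcal E/2}$. Also $\|S_n\|_4\le Cn$. By H\"older's
inequality,
\[
2n\la\le|\Ex S_n\mathcal D|\le n\la+\|S_n\|_4\,\|\mathcal D\|_4\,\PP(|S_n|>n\la)^{1/2}\,.
\]
Hence $\PP(|S_n|>n\la)\ge C^{-1}\la^2\E^{-3\mathcal E}$. For $\la\ge n^{-\be}$
we have $\ln(1/\la)\le\ln n$, while $n^{1-\al}\la^{2/r}\ge n^{1-2\be}$. So the
factor $C^{-1}\la^2$ is absorbed by the exponential, and Theorem \ref{thC} is
proved.

\end{document}
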